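\documentclass[a4paper,11pt]{article}

\usepackage[authoryear]{natbib}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Freeze-Tag Admits a PTAS on Weighted Trees\\ and Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Freeze-Tag Problem (FTP), one active robot must wake a swarm of frozen robots as quickly as possible, and every robot that has been reached can help.
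The problem is strongly NP-hard already on edge-weighted stars.
We give a deterministic polynomial-time approximation scheme for FTP on edge-weighted trees and, more generally, on edge-weighted graphs of any fixed treewidth.
Each vertex may hold any number of robots.
The best published ratios were $14$ for stars, $2^{O(\sqrt{\log\log n})}$ for ultrametrics, and $O(\sqrt{\log n})$ for trees.
The main tool is a dynamic program that enforces $O(\log n)$ constraints at every vertex with polynomially many states, and whose rounding errors stay bounded throughout the recursion.
We also obtain an approximation scheme for degree-bounded minimum-diameter spanning trees in the same metrics.
\end{abstract}

\section{Introduction}

The Freeze-Tag Problem (FTP) of \citet{Arkin02,Arkin06} concerns $n$ robots in a metric space, of which only one is initially active.
An active robot moves at unit speed and wakes a frozen robot by reaching its position.
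Both can then go on to wake others.
The goal is to minimize the \emph{makespan}, the time at which the last robot wakes up.

FTP is also a problem in network design.
A solution is a spanning binary tree of small weighted height, and placing several robots at one site amounts to raising the degree bound of that site.
The problem therefore models multicast with limited fan-out.
It is closely related to the degree-bounded minimum-diameter spanning tree problem~\citep{KLS05}.

In geometric settings the approximability of FTP is well understood.
\citet{Arkin06} gave a polynomial-time approximation scheme (PTAS) for $L_p$ distances in any fixed dimension.
\citet{Abel17} proved NP-hardness in the Euclidean plane, and \citet{PS25} proved strong NP-hardness in the plane for every rational $p\ge1$ and for $p=\infty$.
Other recent work bounds the makespan in terms of the radius of the swarm~\citep{BCGH24}, or requires the robots to return home~\citep{Return26}.

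Much less is known for graphs.
On general edge-weighted graphs, a ratio below $5/3$ is NP-hard to achieve~\citep{Arkin06}, and the best published ratio is $O(\sqrt{\log n})$~\citep{KLS05}.
\citet{Arkin06} showed that FTP is strongly NP-hard on weighted stars.
They found a PTAS for stars whose leaves all hold the same number of robots, but only a $14$-approximation for general stars and a $2^{O(\sqrt{\log\log n})}$-approximation for ultrametrics.
A constant ratio is known for unweighted graphs with one robot per vertex~\citep{Arkin03}.
For weighted trees, the bounds surveyed by \citet{PS25} are no better than for arbitrary metrics.
They single out the following question, whose first part goes back to the original paper; see also Problem~35 of \citet{TOPP}.

\begin{question}
\label{q:main}
Can FTP be approximated within a constant factor in polynomial time on edge-weighted graphs? Can this be done at least on edge-weighted trees?
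\end{question}

We answer the second part with a ratio arbitrarily close to one.
The first part is not settled here.
Table~\ref{tab:results} compares our result with earlier work.

\begin{table}[ht]
\centering
\small
\begin{tabular}{llc}
\toprule
\textbf{Domain} & \textbf{Earlier ratio} & \textbf{This paper}\\
\midrule
Weighted stars, equal numbers per leaf & $1+\varepsilon$ \citep{Arkin06} & $1+\varepsilon$\\
Weighted stars & $14$ \citep{Arkin06} & $1+\varepsilon$\\
Ultrametrics & $2^{O(\sqrt{\log\log n})}$ \citep{Arkin06} & $1+\varepsilon$\\
Unweighted trees, one robot per vertex & $22$ \citep{Arkin03} & $1+\varepsilon$\\
Weighted trees & $O(\sqrt{\log n})$ \citep{KLS05} & $1+\varepsilon$\\
Weighted graphs of fixed treewidth & $O(\sqrt{\log n})$ \citep{KLS05} & $1+\varepsilon$\\
\bottomrule
\end{tabular}
\caption{Polynomial-time approximation ratios for FTP.}
\label{tab:results}
\end{table}

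\paragraph{Our contribution}

We prove that FTP has a PTAS on edge-weighted graphs of any fixed treewidth.
This covers trees, ultrametrics, outerplanar graphs and series-parallel graphs.
Unless $\mathrm{P}=\mathrm{NP}$, the hardness results above exclude both a fully polynomial scheme for stars and a PTAS for all graphs.

The geometric PTAS uses the fact that a ball can be covered by a few much smaller balls, so that only a constant number of early decisions matter.
This fails even in a star, where each of $\log n$ generations of robots can contribute equally to the makespan.
We keep all these generations.
We reduce FTP to an integer flow problem with $N=O(\log n)$ time steps, in which no vertex may ever send out more robots than it has.

An exact dynamic program for this flow problem has $n^{O(N)}$ states.
Rounding the states in the usual way~\citep{IK75} is not enough.
The errors add up over logarithmically many levels, so each time step needs about $\log\log n$ bits of precision, whereas polynomial time allows only a constant number.
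Two ideas close this gap.
\begin{enumerate}[label=(\roman*)]
\item Some near-optimal schedule leaves a constant fraction of the robots idle at every vertex and every step.
After a change of coordinates, this reserve lets us specify the traffic at a vertex with $O(N)$ bits in total.
\item We compare partial solutions through a barrier function, evaluated at an offset that stands for the rest of the solution.
Deep in the recursion the offset must be updated very precisely, but only in a few coordinates.
Hence $2^{O(N)}$ offsets suffice, and the errors form a convergent series.
\end{enumerate}

Several ingredients have antecedents.
Lemma~\ref{lem:shallow} sharpens the pseudo-balanced wake-up trees of \citet{Arkin06}, which have depth $O(\log^2 n)$, and it also uses heavy paths~\citep{ST83}.
The layering in Lemma~\ref{lem:relay} is in the spirit of the tree-ordered nets of \citet{Filtser24} and the shortcut partitions of \citet{Chang23}.
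Our clusters are like those of top trees~\citep{AHLT05}.
Solving a subproblem against the solutions already chosen for its siblings is the idea of the recursive greedy algorithm~\citep{CP05}.
Barrier functions were used to guide discrete choices by \citet{BSS12}.

\section{Preliminaries}

An instance consists of a connected graph $G=(V,E)$ with positive rational edge lengths, a multiset of $n$ robots placed at vertices, and a distinguished robot called the \emph{source}.
We write $\dist$ for the shortest-path metric and $n_v\ge0$ for the number of robots at $v$.
The initial position of a robot is its \emph{home}.
All robots at a vertex become active when it is first visited, and those at the home of the source are active at time zero.

A \emph{wake-up tree} is a tree on the robots, rooted at the source, in which the root has at most one child and every other robot has at most two.
An edge is as long as the distance between the homes of its ends.
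The \emph{makespan} of the tree is the greatest length of a path from the root, and its \emph{depth} is the greatest number of edges on such a path.
Wake-up trees and schedules of moving robots can be converted into each other without increasing the makespan~\citep{Arkin06}.
In the schedule given by a tree, each robot follows a downward path, possibly empty, that starts at its own node.
We write $\OPT$ for the minimum makespan and assume $\OPT>0$.

A \emph{tree decomposition} of $G$ is a rooted tree with a \emph{bag} $B_t\subseteq V$ at each node $t$.
Both ends of every edge lie in a common bag, and the nodes whose bags contain a given vertex form a nonempty connected subtree.
The graph has \emph{treewidth} at most $k$ if it has a tree decomposition with bags of size at most $k+1$.
For fixed $k$, such a decomposition can be found in linear time~\citep{Bod96}.

Logarithms are binary unless a base is shown, and inequalities between vectors hold coordinatewise.

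\section{Graphs of bounded treewidth}

\begin{theorem}
\label{thm:main}
For every fixed $k$ and $\varepsilon>0$, there is a deterministic polynomial-time algorithm that, given an FTP instance on an edge-weighted graph of treewidth at most $k$, returns a wake-up tree of makespan at most $(1+\varepsilon)\OPT$.
\end{theorem}

We assume that $1/\varepsilon$ is an integer and prove the ratio $(1+\varepsilon)^2(1+30\varepsilon)$, which suffices.
Throughout this section, constants hidden in $O(\cdot)$ depend only on $k$ and $\varepsilon$.
Set
\[
\kappa=k+1,\qquad \Lambda=\lceil\log n\rceil+1,\qquad D=10\Lambda/\varepsilon^2 .
\]

\subsection{Shallow wake-up trees}

\begin{lemma}
\label{lem:shallow}
Some wake-up tree has makespan at most $(1+14\varepsilon)\OPT$ and depth at most $D$.
\end{lemma}

\begin{proof}
Take an optimal tree and keep the edge leaving the source.
Decompose the remaining binary tree into heavy paths, each of which always continues to a child with the largest subtree.
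A path from the root meets at most $\Lambda$ heavy paths.
We rebuild each heavy path separately.
Put $\delta=\varepsilon\OPT/\Lambda$.

Let $v_1,\dots,v_p$ be a heavy path, and let $\ell_i$ be its length from $v_1$ to $v_i$.
Let $c_i$ be the child of $v_i$ off the path, if there is one.
Give index $i$ the weight $a_i$ equal to one plus the size of the subtree of $c_i$, with $a_i=1$ if $c_i$ does not exist.
Then $W=\sum_i a_i$ is the size of the subtree of $v_1$.
The \emph{span} of a range $[i,i']$ of indices is $\ell_{i'}-\ell_i$.

Group the indices into \emph{blocks} according to which of the intervals $[0,\delta]$ and $(\delta(1+\varepsilon)^{g-1},\delta(1+\varepsilon)^g]$, $g\ge1$, contains $\ell_i$.
The block of $i$ has span at most $\delta+\varepsilon\ell_i$.
Since $\log_{1+\varepsilon}z\le 2z/\varepsilon$, at most $1+2\ell_i/(\varepsilon\delta)$ blocks precede it.

Split each block into singletons by repeatedly cutting a range in two.
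The cuts are made in phases.
A phase cuts a range at the midpoint of its span, if the span is positive, and then isolates a weighted median index in each part.
A phase thus takes at most three levels of cuts.
Each resulting range is a singleton, or has at most half the span and half the weight.
Hence $i$ is isolated after at most $1+\log(W/a_i)$ phases.
The spans of the ranges containing $i$ add up to at most six times the span of its block.

A range that is cut between $i-1$ and $i$ is \emph{represented} by $v_i$, and the singleton $\{i\}$ is represented by $c_i$, if it exists.
The representative of a cut range gets the representatives of its two parts as children.
The first robot of a block gets as children the representative of the block and the first robot of the next block.
This gives a binary tree rooted at $v_1$ that uses each $v_i$ and each $c_i$ once.

In this tree, $v_i$ and $c_i$ are reached from $v_1$ at most $7(\delta+\varepsilon\ell_i)$ later than before.
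The number of edges used is at most
\[
\Bigl(1+\frac{2\ell_i}{\varepsilon\delta}\Bigr)+1+3\Bigl(1+\log\frac{W}{a_i}\Bigr).
\]
Now sum over the heavy paths met by a path from the root.
The lengths $\ell_i$ add up to at most $\OPT$.
The terms $\log(W/a_i)$ add up to at most $\log n$, because the next heavy path has total weight less than $a_i$.
The total delay is therefore at most $7\Lambda\delta+7\varepsilon\OPT=14\varepsilon\OPT$.
The depth is at most $1+5\Lambda+2\Lambda/\varepsilon^2+3\log n\le D$.
\end{proof}

\subsection{A network with unit edges}

A shortest path may consist of many tiny edges, so we cannot round the edge lengths of $G$ directly.
We first add shortcuts by enlarging the bags.
A \emph{hop} is a step between two vertices that share an enlarged bag, and its length is their distance.
Put $s=\kappa^2+3\kappa$.

\begin{lemma}
\label{lem:relay}
Given $\delta>0$, one can compute in polynomial time a tree decomposition of $G$ with bags of size at most $s$ and the following property.
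Any two vertices $u,v$ are joined by at most $\dist(u,v)/\delta+8\kappa$ hops, of total length at most $\dist(u,v)+4\delta$.
\end{lemma}

\begin{proof}
Start from bags $B_t$ of size at most $\kappa$, and add to each bag the original bag of its parent.
We then apply a recursive procedure.
Its input is a connected subtree together with sets $X_t\subseteq B_t$ of size at most $r$.
Initially it is the whole tree, with $X_t=B_t$ and $r=\kappa$.
For $r=0$ the procedure does nothing.

Let $\beta$ be the root of the subtree.
The \emph{region} of $\beta$ is the largest connected part of the subtree that contains $\beta$ and in which every node $t\ne\beta$ has a point of $X_t$ within distance $\delta$ of $X_\beta$.
The nodes immediately below the region become roots of further regions, which are formed in the same way.
For each region, with root $\beta$, add $X_\beta$ to the bags of the region and to the bags of the roots immediately below it.
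Then delete from the sets $X_t$ of the region all points within distance $\delta$ of $X_\beta$, and apply the procedure to the region with $r-1$.

A vertex is always added to a connected set of nodes, one of which already contains it.
So the result is a tree decomposition.
Its bags have size at most $2\kappa+\sum_{r\le\kappa}2r=s$.

For one call of the procedure, a \emph{thread} consists of nodes $t_0,\dots,t_m$ of its subtree, each the parent of the previous one, and points $u_i\in X_{t_i}$.
Its length is $\ell=\sum_i\dist(u_{i-1},u_i)$.
We show by induction on $r$ that $u_0$ and $u_m$ are joined by at most $\ell/\delta+4r$ hops of total length at most $\ell+2\delta$.
There are no threads for $r=0$.

Let $i_1<\dots<i_g$ be the indices for which $t_i$ is the root of a region.
If $g\ge1$, hop from $u_0$ through $u_{i_1},\dots,u_{i_g}$, and then to $u_{i_g+1}$ if $i_g<m$.
By the maximality of the regions, each of the $g-1$ hops between roots is longer than $\delta$.
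So an initial part of the thread, of some length $\ell'$, is replaced by at most $\ell'/\delta+2$ hops with no increase in length.
The rest of the thread lies in a single region, with root $\beta$, say.
If one of its points is within distance $\delta$ of some $p\in X_\beta$, finish with two hops through $p$, at an extra length of at most $2\delta$.
Otherwise the rest is a thread of the recursive call, and induction applies.

Finally, let $\pi$ be a shortest path from $u$ to $v$.
We may assume that $u$ and $v$ share no bag.
Let $t_0,\dots,t_m$ be the tree path from an original bag containing $u$ to one containing $v$.
Put $u_0=u$ and $u_m=v$.
For $0<i<m$, the part of $\pi$ from $u_{i-1}$ to $v$ meets $B_{t_i}$, and we choose $u_i$ in the intersection.
These points occur in order along $\pi$.
They form two threads of total length $\dist(u,v)$, which meet at the highest node of the tree path.
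\end{proof}

Let $L$ be a guess for the optimum.
Until the end of Section~\ref{sec:correct} we assume $L\ge\OPT$.
Define
\[
K=\frac4\varepsilon+8\kappa,\qquad
\tau=\frac{\varepsilon L}{KD},\qquad
N_0=(1+30\varepsilon)\frac{KD}{\varepsilon},\qquad
N=(1+\varepsilon)N_0 .
\]
Both $N_0$ and $N$ are integers, and $\log(n+1)\le N_0\le N=O(\log n)$.

Apply Lemma~\ref{lem:relay} with $\delta=\tau/\varepsilon$.
Whenever distinct vertices $u,v$ share a bag and $\dist(u,v)\le N\tau$, join them by a new path of $\lceil\dist(u,v)/\tau\rceil$ unit edges.
The \emph{network} $H$ is the component containing the source in the graph formed by these paths.
It has polynomial size and a tree decomposition with bags of size at most $s$.
A walk of $t$ edges in $H$ between two vertices of $G$ can be imitated in $G$ in time $t\tau$.
So a schedule with $N$ steps in $H$ yields a schedule in $G$ of makespan at most
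\begin{equation}
\label{eq:back}
N\tau=(1+\varepsilon)(1+30\varepsilon)L .
\end{equation}

In the other direction, the hops of Lemma~\ref{lem:relay} turn an edge of length $\ell$ in a wake-up tree into at most $(1+\varepsilon)\ell/\tau+K$ unit edges.
Every path from the root in the tree of Lemma~\ref{lem:shallow} therefore becomes a walk with at most
\begin{equation}
\label{eq:forth}
(1+\varepsilon)(1+14\varepsilon)L/\tau+KD\le N_0
\end{equation}
edges.
In particular, none of its hops is longer than $N\tau$, and $H$ contains every home.

\subsection{Flows and reserves}

A \emph{move} is a triple $(u,v,t)$, where $u$ and $v$ are adjacent in $H$ and $0\le t<N$.
It leaves $u$ at time $t$, arrives at $v$ at time $t+1$, and is \emph{incident} with $u$ and $v$.
Let $\M$ be the set of moves.
A \emph{flow on} $P\subseteq\M$ assigns a number in $\{0,\dots,n\}$ to each move in $P$, and is zero elsewhere.

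Fix a flow $x$ and a vertex $v$.
For $0\le t\le N$, let $z_t(x)$ be the flow arriving at $v$ at time $t$ minus the flow leaving $v$ at time $t$.
The sum of these two amounts is the \emph{traffic} at time $t$.
Let $f_v(x)$ be the first time at which positive flow arrives at $v$, or $\infty$ if there is none.
For the home of the source, put $f_v(x)=0$ instead.
The flow is \emph{feasible at} $v$ if $f_v(x)<\infty$ whenever $n_v>0$, and
\begin{equation}
\label{eq:stock}
n_v\cdot[\,t\ge f_v(x)\,]+z_0(x)+\dots+z_t(x)\ge0\qquad(0\le t\le N).
\end{equation}
Here the bracket is $1$ if the condition holds and $0$ otherwise.
The left-hand side counts the active robots that remain at $v$ after the departures at time $t$.
By induction on time, a flow that is feasible at every vertex can be carried out by the robots, and it wakes all of them within $N$ steps.

Set $C=4/\varepsilon$.

\begin{lemma}
\label{lem:reserve}
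There is a schedule in $H$ that wakes all robots within $N$ steps and has the following property.
If $Q$ active robots are at a vertex at some time, then at least $\lfloor Q/2^C\rfloor$ of them do not leave at that time.
\end{lemma}

\begin{proof}
The tree of Lemma~\ref{lem:shallow} gives each robot a walk in $H$ from its home.
Run the following random process for $N$ steps.
At each step, and at each vertex with $Q$ active robots, hold back a uniformly random set of $\lfloor Q/2^C\rfloor$ of them.
Every other active robot advances by one edge, unless it has finished its walk.

Fix a robot.
The path from the root to it consists of initial parts of the walks of some robots $r_1,r_2,\dots$, where $r_1$ is the source.
Each part ends at the home of the next robot in the list, and the last part ends at the home of the fixed robot.
By \eqref{eq:forth}, the parts have at most $N_0$ edges in total.

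As long as the fixed robot is frozen, there is a first $r_i$ that has not completed its part, and this $r_i$ is active.
Whatever has happened so far, it is held back with probability at most $2^{-C}$.
If the fixed robot is still frozen at time $N$, this has occurred in at least $\varepsilon N_0$ of the $N$ steps.
The probability of that is at most
\[
2^N\cdot2^{-C\varepsilon N_0}\le2^{-2N_0}<1/n .
\]
Hence some outcome wakes all robots.
\end{proof}

Fix such a schedule, and let $x^*$ be its flow.
It is used only in the analysis.
For a vertex $v$, let $Q_t$ be the number of active robots there at time $t$, and let $S_t$ be the number of them that stay.
Thus $S_t$ is the left-hand side of \eqref{eq:stock} for $x^*$.
Put $h_t=\lfloor\log(S_t+1)\rfloor$.
We have $S_{t-1}+1\le Q_t+1\le2^C(S_t+1)$, so
\begin{equation}
\label{eq:profile}
0\le h_t\le\log(n+1),\qquad h_{t-1}\le h_t+C .
\end{equation}
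Moreover,
\begin{equation}
\label{eq:traffic}
\text{the traffic of $x^*$ at $v$ at time $t$ is at most }2Q_t\le2^{h_t+C+2}.
\end{equation}

Call an integer sequence $h=(h_0,\dots,h_N)$ satisfying \eqref{eq:profile} a \emph{profile}.
The one just defined is the \emph{true profile} of $v$.
The sequence $h_t+Ct$ is nondecreasing and bounded by $(C+1)N$, so there are only $2^{O(N)}$ profiles.

\subsection{Slack coordinates}

At time $t$, the sum in \eqref{eq:stock} tolerates any error smaller than $2^{h_t}$.
It may, however, contain earlier terms that are far larger than $2^{h_t}$.
We therefore replace the prefix sums by sums over other intervals, whose tolerances are on average comparable with their traffic.
Given a profile, the \emph{weight} of an interval $I\subseteq\{0,\dots,N\}$ is $W(I)=\sum_{u\in I}2^{h_u+C+2}$.

\begin{lemma}
\label{lem:intervals}
For every profile, one can compute intervals $I_0,\dots,I_N$ and powers of two $\omega_t\le\mu_t$, for $0\le t\le N$, such that:
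\begin{enumerate}[label=(\roman*)]
\item $W(I_t)\le\mu_t\le\mu_N=O(nN)$;
\item $\sum_t\log(\mu_t/\omega_t)=O(N)$;
\item if integers $e_0,\dots,e_N$ satisfy $|\sum_{u\in I_t}e_u|<\omega_t$ for all $t$, then $|e_0+\dots+e_t|<2^{h_t}$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $\{0,\dots,N\}$ into singletons, and call the boundary between $t$ and $t+1$ \emph{cut} $t$.
We remove the cuts in rounds, numbered downwards by $g=\max_t h_t,\ \max_t h_t-1,\dots$, where $g$ may become negative.
In round $g$, a remaining cut $t$ is \emph{eligible} if $h_t\ge g$.
We remove the first, third, fifth, and so on, of the eligible cuts.
No current interval loses both of its ends in one round.

When cut $t$ is removed, two intervals merge.
Let $I_t$ be the lighter one, let $g_t$ be the number of the round, and put $\omega_t=2^{g_t-1}$.
Finally, put $I_N=\{0,\dots,N\}$ and $\omega_N=1$.
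Let $\mu_t$ be $W(I_t)$ rounded up to a power of two.
Then (i) holds.
Also $\omega_t\le\mu_t$ by \eqref{eq:profile}, because $I_t$ contains $t$ or $t+1$.

For (ii), note that cut $t$ survives exactly $h_t-g_t$ rounds in which it is eligible.
Each round removes at least as many eligible cuts as it spares.
Hence $\sum_{t<N}(h_t-g_t)\le N$, and
\[
\sum_{t\le N}\log\omega_t\ge\sum_{t<N}h_t-2N .
\]
Merging intervals of weights $a\le b$ divides the product of all current weights by $ab/(a+b)\ge a/2$.
Comparing the first product with the last gives
\[
\sum_{t\le N}\log W(I_t)\le N+\sum_{t\le N}(h_t+C+2).
\]
Since $h_N\le N$, the two inequalities imply (ii).

For (iii), let $E_t=e_0+\dots+e_t$.
We have $E_{-1}=0$, and $E_N=0$ by integrality.
We show that $|E_t|<2^{g_t}\le2^{h_t}$ for every cut $t$, in reverse order of removal.
The other end $t'$ of $I_t$ is $-1$, or $N$, or a cut with $g_{t'}\le g_t-1$.
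In each case $|E_t|<|E_{t'}|+\omega_t\le2^{g_t}$.
\end{proof}

Fix a vertex $v$ and a profile, and put $d=2(N+1)$.
We index the coordinates of $\R^d$ by pairs $i=(t,\pm)$.
For a flow $x$, define $A(x)\in\R^d$ and $w\in\R^d$ by
\[
A(x)_{(t,\pm)}=\pm\frac1{\mu_t}\sum_{u\in I_t}z_u(x),\qquad w_{(t,\pm)}=\frac{\omega_t}{\mu_t}.
\]
Write $w_i=2^{-b_i}$.
The $b_i$ are nonnegative integers with $\sum_i b_i=O(d)$.
The \emph{mass} of $x$ is
\[
m(x)=\sum_{t=0}^N\frac2{\mu_t}\sum_{u\in I_t}(\text{traffic of $x$ at $v$ at time }u).
\]
Both $A$ and $m$ are additive in $x$.
The mass is a multiple of $1/\mu_N$, and $\|A(x)\|_1\le m(x)$.
For the true profile, \eqref{eq:traffic} gives
\begin{equation}
\label{eq:mass}
|A(x^*)_i|\le1\quad\text{for all }i,\qquad m(x^*)\le d .
\end{equation}

\begin{lemma}
\label{lem:safe}
Use the true profile of $v$.
If $f_v(x)\le f_v(x^*)$ and $w-A(x^*)+A(x)>0$, then $x$ is feasible at $v$.
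\end{lemma}

\begin{proof}
The integers $e_u=z_u(x)-z_u(x^*)$ satisfy the hypothesis of Lemma~\ref{lem:intervals}(iii).
Thus $e_0+\dots+e_t>-2^{h_t}\ge-S_t-1$, and this sum is at least $-S_t$.
The robots at $v$ wake up no later under $x$ than under $x^*$, so \eqref{eq:stock} holds.
\end{proof}

\subsection{Offsets and the barrier}

We continue with a fixed vertex and profile.
For $y\in\R^d$, define the \emph{barrier}
\[
\Phi(y)=\sum_{i}\frac{w_i}{y_i}\quad\text{if }y>0,\qquad \Phi(y)=\infty\quad\text{otherwise}.
\]
The algorithm will judge a partial flow $x$ by the value $\Phi(c+A(x))$.
The vector $c$, called an offset, accounts for the tolerances and for the rest of the flow.
We now describe the offsets that the analysis needs.

An \emph{offset of order $0$} is a vector $c$ in which each $c_i$ is a multiple of $w_i/2$ and $|c_i|\le2$.
For $j\ge1$, put $\sigma_j=\sum_{a=1}^j16^{-a}$.
Suppose that $c$ is an offset of order $j-1$, and that $u,y\in\R^d$ satisfy
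\begin{equation}
\label{eq:update}
\|u\|_1\le2^{10-5j}d,\qquad\Phi(y)\le800d .
\end{equation}
We round $c+u$ down to a vector $c'$ as follows.
\begin{itemize}
\item Coordinate $i$ is \emph{ordinary} if $|u_i|\le16^{-j}$ and $y_i\ge2^{-j}$.
In this case put $c'_i=c_i-16^{-j}$.
\item Otherwise $i$ is \emph{special}.
Put $p_i=j+3\max\{0,\lceil\log(1/y_i)\rceil\}$.
Let $c'_i$ be the largest number not exceeding $c_i+u_i$ for which $c'_i+\sigma_j$ is a multiple of $2^{-p_i}$.
\end{itemize}
The \emph{offsets of order $j$} are all vectors $c'$ that arise in this way.

The \emph{residual} $\rho=c+u-c'$ is nonnegative.
It is at most $2\cdot16^{-j}$ in an ordinary coordinate, and at most $2^{-j}\min\{1,y_i\}^3$ in a special one.
In both cases,
\begin{equation}
\label{eq:residual}
0\le\rho_i\le2^{-j}\min\{1,y_i\},\qquad\rho_i\le2^{1-j}y_i^3 .
\end{equation}

The next lemma shows that the number of offsets stays small at every order.

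\begin{lemma}
\label{lem:count}
For every $j\ge1$, the offsets of order $j$ belong to an explicit set $\mathcal C_j$ of size $2^{O(d)}$.
The hidden constant does not depend on $j$.
\end{lemma}

\begin{proof}
Let $c$ be an offset of order $J$, and consider the steps $j=1,\dots,J$ that produce it.
Put $\tilde c=c+\sigma_J\one$.
By \eqref{eq:update} and \eqref{eq:residual}, step $j$ changes the offset by at most $(2^{10-5j}+2^{-j})d$ in the $1$-norm.
Hence $\|\tilde c\|_1=O(d)$.

A step in which $i$ is ordinary does not change the shifted coordinate $c_i+\sigma_j$, where $\sigma_0=0$.
So $\tilde c_i$ is a multiple of $2^{-p_i}$, where $p_i$ is taken from the last step in which $i$ was special, and $p_i=b_i+1$ if there was no such step.
We claim that $\sum_i p_i=O(d)$.

Suppose that $i$ was last special in step $j$, with vectors $u$ and $y$.
Put $\theta=b_i+2^{-j/2}w_i/y_i$.
The inequality $\log z\le z$ gives
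\[
\log(1/y_i)=b_i+\frac j2+\log\bigl(2^{-j/2}w_i/y_i\bigr)\le\theta+\frac j2,
\]
so $p_i\le3\theta+3+5j/2$.
If $y_i<2^{-j}$, the same display gives $j<2\theta$, and hence $p_i\le8\theta+3$.
Otherwise $|u_i|>16^{-j}$, which by \eqref{eq:update} holds for at most $2^{10-j}d$ coordinates in step $j$.
Since $\sum_i w_i/y_i\le800d$ in every step,
\[
\sum_i p_i\le\sum_i(8b_i+3)+\sum_{j\ge1}\Bigl(8\cdot2^{-j/2}\cdot800d+3j\cdot2^{10-j}d\Bigr)=O(d).
\]

Let $\mathcal C_J$ consist of all vectors $\tilde c-\sigma_J\one$ for which $\tilde c$ obeys these two bounds.
There are $2^{O(d)}$ choices for the exponents $p_i$, then $2^{O(d)}$ choices for the integer parts of the coordinates of $\tilde c$, and finally $2^{\sum_i p_i}=2^{O(d)}$ choices for their fractional parts.
\end{proof}

Rounding also has little effect on the comparison between two partial flows.
The error is proportional to the difference between them, so it is small in small subproblems.

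\begin{lemma}
\label{lem:transfer}
Let $j\ge1$, and let $y>0$ and $\rho$ satisfy \eqref{eq:residual}.
Then $\Phi(y-\rho)\le\Phi(y)/(1-2^{-j})$.
Moreover, if $\Phi(y-\rho+\Delta)<\infty$, then
\[
\Phi(y+\Delta)-\Phi(y)\le\Phi(y-\rho+\Delta)-\Phi(y-\rho)+32\cdot2^{-j}\|\Delta\|_1 .
\]
\end{lemma}

\begin{proof}
The first assertion follows from $\rho_i\le2^{-j}y_i$.
For the second, consider the function
\[
g_i(\xi)=\frac{w_i}{\xi-\rho_i}-\frac{w_i}{\xi},
\]
which is convex for $\xi>\rho_i$.
Both $y_i$ and $y_i+\Delta_i$ lie in this range.
Using $w_i\le1$ and $\rho_i\le y_i/2$, we obtain
\[
g_i(y_i)-g_i(y_i+\Delta_i)\le|g_i'(y_i)|\,|\Delta_i|
\le\frac{2w_i\rho_i}{(y_i-\rho_i)^3}|\Delta_i|
\le\frac{16\rho_i}{y_i^3}|\Delta_i|
\le32\cdot2^{-j}|\Delta_i| .
\]
Summing over $i$ proves the lemma.
\end{proof}

\subsection{Clusters}

The \emph{boundary} $\partial P$ of a set $P\subseteq\M$ consists of the vertices incident both with a move in $P$ and with a move outside $P$.
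A vertex is \emph{interior} to $P$ if all its incident moves lie in $P$.
Every vertex of $H$ has at least two incident moves, so a singleton has no interior vertex.

Take the tree decomposition of $H$, and attach each move as a leaf to a bag containing its two ends.
Duplicate bags to make the tree binary, delete subtrees that contain no move, and suppress nodes with one child.
We obtain a rooted binary tree whose leaves are the moves.
Write $\M_a$ for the set of leaves below a node $a$.
Then $|\partial\M_a|\le s$ for every $a$.
A \emph{cluster} is a set $\M_a$, or a set $\M_a\setminus\M_b$ where $b$ is a proper descendant of $a$.
There are $O(|\M|^2)$ clusters, and each has at most $2s$ boundary vertices.

\begin{lemma}
\label{lem:split}
Given nonnegative weights on the moves, every cluster can be partitioned into at most five clusters, each of which is a singleton or has at most half of the weight.
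\end{lemma}

\begin{proof}
Let $P$ be $\M_a$ or $\M_a\setminus\M_b$.
We may assume that its weight is positive.
Let $c$ be a deepest node in the subtree of $a$ for which $P\cap\M_c$ has more than half of the weight.
Then $P\cap\M_c$ is a singleton, or the children of $c$ divide it into at most two clusters of at most half the weight.

The set $P\setminus\M_c$ has less than half of the weight.
If $b$ is absent or lies below $c$, this set is $\M_a\setminus\M_c$.
Otherwise, let $g$ be the lowest common ancestor of $b$ and $c$, with children $g'$ towards $b$ and $g''$ towards $c$.
Then $P\setminus\M_c$ is the union of $\M_a\setminus\M_g$, $\M_{g'}\setminus\M_b$ and $\M_{g''}\setminus\M_c$.
Empty parts are discarded.
\end{proof}

\subsection{The dynamic program}

A \emph{test} at a vertex $v$ consists of:
\begin{itemize}
\item a profile, which determines $A$, $m$, $\Phi$ and $\mu_N$;
\item an integer $j$ with $1\le j\le\log|\M|$, and a vector $c\in\mathcal C_j$;
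\item a time $f_0\in\{0,\dots,N,\infty\}$;
\item a multiple $m_0\in[0,d]$ of $1/\mu_N$, and a multiple $\lambda\in[0,900d]$ of $2^{-j}/\mu_N$.
\end{itemize}
A flow $x$ \emph{passes} the test if
\[
f_v(x)\le f_0,\qquad m(x)\le m_0,\qquad\Phi(c+A(x))\le\lambda .
\]
Since $d=O(\log n)$, Lemma~\ref{lem:count} shows that there are polynomially many tests.
Each can be evaluated exactly in polynomial time.

Put $q=5^{10s+1}$.
The algorithm computes a list $\LL(P)$ of flows on $P$ for every cluster $P$, in order of increasing size.
For a singleton, the list contains all $n+1$ flows.
For any other cluster it is computed in three steps.
\begin{enumerate}
\item For every partition of $P$ into at least two and at most $q$ clusters, form all flows obtained by choosing one flow from the list of each part.
\item Discard the flows that are not feasible at every interior vertex of $P$.
Call the others \emph{candidates}.
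\item For every way of choosing one test at each vertex of $\partial P$, put into $\LL(P)$ one candidate that passes all the chosen tests, if there is one.
\end{enumerate}
If $\partial P$ is empty, the last step keeps an arbitrary candidate.

As $|\partial P|\le2s$ and $q$ is constant, all lists have polynomial size and the algorithm runs in polynomial time.
Every member of $\LL(\M)$ is feasible at every vertex.
It remains to show that this list is not empty.

\subsection{Correctness}
\label{sec:correct}

From now on, $A_v$, $m_v$, $\Phi_v$ and $w_v$ refer to the true profile of $v$.
We write $x^*_P$ for the restriction of $x^*$ to $P$.

\subsubsection{A hierarchy adapted to the reference flow}

Starting from $\M$, we partition clusters recursively until only singletons remain.
To partition a cluster $P$, apply Lemma~\ref{lem:split} in at most $10s+1$ rounds, each time to all current parts.
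One round uses unit weights.
For each $v\in\partial P$, five rounds use the weights given by the mass $m_v$ of $x^*$.
This yields at most $q$ \emph{children} of $P$, each of size at most $|P|/2$.
Every child $P'$ that is not a singleton satisfies
\[
m_v(x^*_{P'})\le m_v(x^*_P)/32\qquad\text{for all }v\in\partial P .
\]

For a vertex $v$, let $P_v$ be the smallest cluster of the hierarchy to which $v$ is interior.
A cluster $P$ of the hierarchy with $v\in\partial P$ is a proper descendant of $P_v$.
Let $j(P,v)$ be its depth below $P_v$, and put $j(P_v,v)=0$.
Then $j(P,v)\le\log|\M|$.
By \eqref{eq:mass}, if $P$ is not a singleton,
\begin{equation}
\label{eq:decay}
m_v(x^*_P)\le32^{\,1-j(P,v)}\,d .
\end{equation}

\subsubsection{Replacing the reference flow}

Define
\[
F_0=2,\qquad F_{j+1}=\frac{F_j+96\cdot2^{-j}}{1-2^{-j-1}} .
\]
Since $\prod_{j\ge1}(1-2^{-j})>1/4$, we have $F_j\le4(2+192)<800$ for all $j$.

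\begin{lemma}
\label{lem:main}
Let $P$ be a cluster of the hierarchy.
For each $v\in\partial P$, let $c_v$ be an offset of order $j=j(P,v)$ with $\Phi_v(c_v+A_v(x^*_P))\le F_jd$.
Then $\LL(P)$ contains a flow $x$ such that, for every $v\in\partial P$:
\begin{enumerate}[label=(\alph*)]
\item $f_v(x)\le f_v(x^*_P)$;
\item $m_v(x)\le m_v(x^*_P)$;
\item $\Phi_v(c_v+A_v(x))\le\Phi_v(c_v+A_v(x^*_P))+128\cdot2^{-j(P,v)}\,m_v(x^*_P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|P|$.
For a singleton, take $x=x^*_P$.

Otherwise, let $U$ be the union of the boundaries of the children of $P$.
It consists of $\partial P$ and of the vertices $v$ with $P_v=P$.
For a vertex of the second kind, define $c_v$ by rounding each coordinate $i$ of $w_v-A_v(x^*)$ down to a multiple of $(w_v)_i/2$.
By \eqref{eq:mass}, this is an offset of order $0$.
Moreover $c_v+A_v(x^*_P)\ge w_v/2$, so the barrier there is at most $2d=F_0d$.
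Thus the hypothesis of the lemma holds for all $v\in U$.

\medskip\noindent
\emph{One child at a time.}
Start with $\hat x=x^*_P$.
We go through the children $P'$ and replace the restriction of $\hat x$ to $P'$ by a member of $\LL(P')$.
We show that this can be done so that, for every $v\in U$ and $j=j(P,v)$,
\begin{itemize}
\item neither $f_v(\hat x)$ nor $m_v(\hat x)$ increases, and
\item $\Phi_v(c_v+A_v(\hat x))$ increases by at most $96\cdot2^{-j}\,m_v(x^*_{P'})$.
\end{itemize}

Let $P'$ be the next child.
A vertex of $U\setminus\partial P'$ is incident with no move of $P'$, so it is unaffected.
For $v\in\partial P'$, put
\[
y=c_v+A_v(\hat x),\qquad u=A_v(\hat x)-A_v(x^*_{P'}).
\]
By the guarantees for the earlier children and by \eqref{eq:decay},
\[
\Phi_v(y)\le(F_j+96\cdot2^{-j})d\le800d,\qquad
\|u\|_1\le m_v(x^*_P)\le2^{10-5(j+1)}d .
\]
These are the conditions \eqref{eq:update} for order $j+1$.
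Hence we can round $c_v+u$ to an offset $c'_v$ of order $j+1=j(P',v)$.
If $\rho$ is the residual, then $c'_v+A_v(x^*_{P'})=y-\rho$.
Lemma~\ref{lem:transfer} gives $\Phi_v(y-\rho)\le F_{j+1}d$.

We may therefore apply the induction hypothesis to $P'$, with the offsets $c'_v$ for all $v\in\partial P'$.
It returns a flow $x'\in\LL(P')$, which we substitute for $x^*_{P'}$.
By (a) and (b), neither $f_v(\hat x)$ nor $m_v(\hat x)$ increases.
Put $\Delta=A_v(x')-A_v(x^*_{P'})$.
By (b) and (c),
\[
\|\Delta\|_1\le2m_v(x^*_{P'}),\qquad
\Phi_v(y-\rho+\Delta)-\Phi_v(y-\rho)\le64\cdot2^{-j}\,m_v(x^*_{P'}).
\]
Lemma~\ref{lem:transfer}, for order $j+1$, now yields the required bound
\[
\Phi_v(y+\Delta)-\Phi_v(y)\le(64+32)\,2^{-j}\,m_v(x^*_{P'}).
\]

\medskip\noindent
\emph{The result is a candidate.}
After all replacements, $\hat x$ is one of the flows formed in step~1.
For every $v\in U$ it satisfies (a), (b) and
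\begin{equation}
\label{eq:final}
\Phi_v(c_v+A_v(\hat x))\le\Phi_v(c_v+A_v(x^*_P))+96\cdot2^{-j}\,m_v(x^*_P).
\end{equation}
If $P_v=P$, then the finiteness of the left-hand side gives
\[
w_v-A_v(x^*)+A_v(\hat x)\ge c_v+A_v(\hat x)>0 .
\]
So $\hat x$ is feasible at $v$ by Lemma~\ref{lem:safe}.
Any other interior vertex of $P$ is interior to a child, and every flow in the list of that child is feasible there.
Thus $\hat x$ is a candidate.

\medskip\noindent
\emph{Pruning.}
At each $v\in\partial P$, choose the test with the true profile, $j=j(P,v)$, $c=c_v$, $f_0=f_v(x^*_P)$ and $m_0=m_v(x^*_P)$.
Let $\lambda$ be the right-hand side of \eqref{eq:final}, rounded up to a multiple of $2^{-j}/\mu_N$.
Then $\lambda\le900d$.
The candidate $\hat x$ passes these tests, so some $x\in\LL(P)$ passes them as well.
This flow satisfies (a) and (b).
If $m_v(x^*_P)>0$, then $m_v(x^*_P)\ge1/\mu_N$, so rounding up added at most $2^{-j}m_v(x^*_P)$, and (c) follows.
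If $m_v(x^*_P)=0$, then $A_v(x)=A_v(x^*_P)=0$ by (b), and (c) holds with equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be the greatest distance from the source to a robot, so that $R\le\OPT\le2nR$.
Run the algorithm for each $L=(1+\varepsilon)^iR$, with $i=0,1,\dots$, up to the first such value that is at least $2nR$.
Skip a value if its network misses a home or if $\LL(\M)$ is empty.
Every other value yields a valid schedule, and we return the best one as a wake-up tree.

One of the values satisfies $\OPT\le L\le(1+\varepsilon)\OPT$.
For this value, Lemma~\ref{lem:main} applies to $P=\M$, whose boundary is empty, and shows that $\LL(\M)\ne\emptyset$.
By \eqref{eq:back}, the makespan is at most $(1+\varepsilon)^2(1+30\varepsilon)\OPT$.
\end{proof}

\paragraph{Additional consequences.}

Every finite ultrametric is the metric on the leaves of a weighted tree that can be built in polynomial time.
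Theorem~\ref{thm:main} therefore covers every row of Table~\ref{tab:results}.

It also applies to the problem studied by \citet{KLS05}.
There one is given terminals $T\subseteq V$ and degree bounds $\beta_v\ge3$.
The task is to find a tree on $T$, with edge lengths given by $\dist$, that respects the bounds and has minimum diameter.

\begin{corollary}
The degree-bounded minimum-diameter spanning tree problem has a PTAS in the metrics of edge-weighted graphs of any fixed treewidth.
\end{corollary}

\begin{proof}
We may assume $3\le\beta_v\le|T|$.
Let $Z$ be the optimal diameter.
In an optimal tree, the midpoint of a longest path lies on some edge $ab$ and is within $Z/2$ of every terminal.
Guess $a$, $b$, and an inner point of that edge within $\varepsilon\,\dist(a,b)\le\varepsilon Z$ of the midpoint.
Add a vertex $o$ for this point, joined to $a$ and $b$ by edges of the corresponding lengths.
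Distances in $G$ are unchanged, and the treewidth grows by at most one.
Place the source and one more robot at $o$, and place $\beta_v-2$ robots at each terminal $v$.
The optimal tree, rooted at $o$, gives a schedule of makespan at most $(1/2+\varepsilon)Z$.

Conversely, take any schedule and select a first visitor of each terminal.
Attach the terminal to the previous terminal for which that robot was selected, or to the home of the robot if there is none.
This gives a tree rooted at $o$ whose height is at most the makespan.
A terminal $v$ has at most $\beta_v-1$ children, and $o$ has at most two.
Delete $o$, and join its children if it has two.
The resulting tree respects the degree bounds, and its diameter is at most twice the makespan.
With the schedule of Theorem~\ref{thm:main}, the diameter is at most $(1+\varepsilon)(1+2\varepsilon)Z$.
\end{proof}

\section{Conclusion}

FTP has a PTAS on weighted trees and on weighted graphs of fixed treewidth, with no restriction on the placement of the robots.
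Together with the strong NP-hardness on stars, this determines its approximability on these domains and answers the second part of Question~\ref{q:main}.

The degree of our running time depends on $k$ and $\varepsilon$, and it is very large.
We do not know whether trees admit a scheme with running time $g(\varepsilon)\cdot n^{c}$ for an absolute constant $c$.
Our method spends $O(\log n)$ bits on each boundary vertex of a cluster, so it does not give a PTAS for planar graphs.
For general edge-weighted graphs, the existence of a polynomial-time constant-factor approximation remains open.

\end{document}
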